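\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\vE}{\overrightarrow{\mathcal{E}}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\evm}{\mathbf{EVM}}
\newcommand{\oM}{\mathsf{M}}
\newcommand{\oN}{\mathsf{N}}
\newcommand{\ME}{\mathfrak{M}(E)}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\Pg}{P_{\mathrm{g}}}
\newcommand{\Pgc}{P_{\mathrm{g}}^{\mathrm{comp}}}
\newcommand{\Runs}{R_{\mathrm{uns}}}
\newcommand{\Rinc}{R_{\mathrm{inc}}}
\newcommand{\pp}{\preceq_{\mathrm{post}}}
\newcommand{\cconv}{\overline{\mathrm{conv}}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\ovl}[1]{\overline{#1}}

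\begin{document}

\title{Finitely additive mixtures of measurements and a short proof of the robustness formulas for simulability and incompatibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuramochi proved that, on any order unit Banach space with a predual, the robustness of unsimulability of a measurement equals its largest relative advantage in state discrimination, and that an analogous formula holds for the robustness of incompatibility. We give one short proof of both formulas, with no restriction on the system, the outcome spaces, or the number of measurements. The optimal free measurement is obtained directly, as an average with respect to a finitely additive probability supplied by the Hahn--Banach theorem. The proof needs no conic programming, no compactness theorem for sets of measurements, and no separate treatment of finite-outcome measurements. The Blackwell--Sherman--Stein theorem and the compactness of the measurement space, which were prerequisites of the original proof, follow in a few lines.
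\end{abstract}

\section{Introduction}\label{sec:intro}

There are two natural ways to compare a measurement with a class of measurements regarded as free. One may ask how much noise it tolerates before it becomes free, or by what factor it can beat the free measurements at identifying an unknown state. In finite dimensions the two answers are known to agree for many classes \cite{SL,SSC,UKSYG,OB,TR}; see also \cite{CHT}.

Kuramochi \cite{K} established this agreement for measurements with arbitrary outcome spaces on a general probabilistic theory (GPT) of arbitrary dimension. The main result of that work is the formula
\begin{equation}\label{eq:RoU}
1+\Runs(\Ga;\fL)=\sup_{\E\colon\text{ensemble}}\frac{\Pg(\E;\Ga)}{\Pg(\E;\fL)}
\end{equation}
for the robustness of unsimulability of a measurement $\Ga$ relative to a set $\fL$ (\cite{K}, Theorem~11), together with its counterpart
\begin{equation}\label{eq:RoI}
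1+\Rinc((\Ga_x)_{x\in X})=\sup_{\vE\colon\text{partitioned ensemble}}\frac{\Pg(\vE;(\Ga_x)_{x\in X})}{\Pgc(\vE)}
\end{equation}
for the robustness of incompatibility (\cite{K}, Theorem~15).

The proof in \cite{K} first develops a Blackwell--Sherman--Stein (BSS) theorem, the compactness of the measurement space, approximation by finite-outcome measurements, and the compactness and convexity of the sets of free measurements. For each formula it then treats finite outcomes by conic duality in Banach spaces, moves the dual variables into the predual by the Krein--\v{S}mulian and bipolar theorems, and reaches general outcomes by lower semicontinuity. We know of no other proof in this generality. Among later works, Lami \emph{et al.}\ \cite{LRTF} treat states of infinite-dimensional GPTs, using a lower semicontinuous variant of the robustness. Haapasalo \emph{et al.}\ \cite{HKPU} treat quantum channels on separable Hilbert spaces by taking limits of finite-dimensional conic programs, and their formula for the robustness itself assumes that the free set is closed.

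Here we prove \eqref{eq:RoU} and \eqref{eq:RoI} together, without those steps and without using any result of \cite{K}. The idea is to apply the separation theorem in the space of bounded functions \emph{on the set of free strategies}. The separating functional is then a finitely additive probability on that set, and the corresponding mixture of strategies is the optimizer.

The ingredients have precedents. Lemma~\ref{lem:mean} is a form of de Finetti's coherence theorem, whose relation to game theory is due to Heath and Sudderth \cite{HS}. Minimax arguments, the reduction to finitely many decisions (Lemma~\ref{lem:test}), and the lattice expression for an optimal gain are familiar from the comparison of statistical experiments \cite{LC,T}. The direct sum in Lemma~\ref{lem:mix}, with decision rules optimized coordinatewise, is taken from the compactness proof in \cite{K} (Theorem~3). We replace the limit along a subnet used there by an arbitrary mean, so that one construction performs both the mixing and the passage to the limit.

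Section~\ref{sec:prel} recalls the definitions. Section~\ref{sec:dom} contains the argument, in the form of a domination theorem. Sections~\ref{sec:sim} and~\ref{sec:inc} read off \eqref{eq:RoU} and \eqref{eq:RoI}. Section~\ref{sec:ccs} recovers the BSS theorem and the compactness of the measurement space, and Section~\ref{sec:concl} closes with some remarks.

\subsection{Summary of the argument in the quantum case}

Let $\Ga(a)=\int a\,d\oM$ be integration of bounded measurable functions against a positive-operator valued measure (POVM) $\oM$. Suppose that $\oM$ never beats the POVMs in $\fL$ by more than a factor $c$ in state discrimination. The task is to find a simulable $\Psi$ with
\[
\mathrm{tr}[\rho\,\Ga(a)]\le c\,\mathrm{tr}[\rho\,\Psi(a)]\qquad(\rho\ge0,\ a\ge0).
\]
A finite sum $\sum_j\mathrm{tr}[\rho_j\Psi(a_j)]$ with $\rho_j,a_j\ge0$ is the payoff of a guessing game in which the answer $\omega$ is attached to the positive operator $\sum_ja_j(\omega)\rho_j$. Up to a small error, finitely many answers suffice, and the game is then a state discrimination task. Hence any finite sum of the required inequalities is satisfied, up to a small error, by a post-processing of a single member of $\fL$. The Hahn--Banach theorem turns this into one average of such post-processings that satisfies all the inequalities exactly. This average is simulable, because it can be realized by selecting a member of $\fL$ at random, recording the selection, and post-processing accordingly.

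\section{Preliminaries}\label{sec:prel}

The definitions in this section are those of \cite{K}. All linear spaces are real.

\subsection{Order unit Banach spaces and classical spaces}

We fix an order unit Banach space $E\ne\{0\}$ with unit $u_E$ and a Banach predual $E_*\subset E^*$. Let $E_{*+}$ be the cone of positive functionals in $E_*$. An order unit Banach space is \emph{classical} if it is isomorphic to $C(K)$ for a compact Hausdorff space $K$. For a finite set $Y\neq\varnothing$, the set $\evm(Y;F)$ of \emph{effect-valued measures} (EVMs) on $F$ consists of the families $(\oM(y))_{y\in Y}$ in $F_+$ with sum $u_F$.

Besides the Hahn--Banach theorem and partitions of unity, we use three standard facts.
\begin{enumerate}[(F1)]
\item The cone $E_+$ is weakly$*$ closed. Thus $e\ge0$ if and only if $\pair{\varphi,e}\ge0$ for all $\varphi\in E_{*+}$ \cite{El,OC}.
\item The double dual of a classical space is classical. So is the direct sum $\bigoplus_{i\in I}G_i$ of classical spaces, which consists of the bounded families with the coordinatewise order. Both statements follow from the Gelfand representation of commutative $C^*$-algebras \cite{Ta}.
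\item (Riesz--Kantorovich formula.) If $G$ is classical, a finite family $(\mu_y)_{y\in Y}$ in $G^*$ has a least upper bound $\mu\in G^*$, and
\[
\pair{\mu,u_G}=\sup_{\oM\in\evm(Y;G)}\sum_{y\in Y}\pair{\mu_y,\oM(y)}
\]
(\cite{AB}, Theorem~1.18, and induction on $|Y|$).
\end{enumerate}

\subsection{Measurements and post-processing}

A \emph{channel} is a positive unital linear map between order unit Banach spaces. Channels are contractions. We write $\Ch(F\to E)$ for the set of channels from $F$ to $E$, and call its elements \emph{measurements} when $F$ is classical. A measurement is a \emph{$\mathrm{w}*$-measurement} if $F$ has a predual and the map is weakly$*$ continuous. The \emph{post-processing} relation $\Ga\pp\La$ means that $\Ga=\La\circ\Theta$ for some channel $\Theta$. The trivial measurements $C(K)\ni a\mapsto a(k)u_E$, $k\in K$, are post-processings of every measurement.

A channel $\Ga\in\Ch(F\to E)$ has a unique weakly$*$ continuous linear extension $\ovl\Ga\colon F^{**}\to E$, given by $\pair{\varphi,\ovl\Ga(a)}=\pair{\varphi\circ\Ga,a}$ for $\varphi\in E_*$. It is a channel by (F1). The same construction works for any codomain with a predual. For a $\mathrm{w}*$-measurement $\La$,
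\begin{equation}\label{eq:ext}
\Ga\pp\La\iff\ovl\Ga\pp\La,
\end{equation}
since $\Ga\pp\ovl\Ga$, and since $\Ga=\La\circ\Theta$ gives $\ovl\Ga=\La\circ\ovl\Theta$ by uniqueness.

For linear maps, $\Ga\le\Psi$ means that $\Psi-\Ga$ is positive. If $\Ga,\Psi\in\Ch(F\to E)$ and $r\ge0$, then
\begin{equation}\label{eq:noise}
\Psi=\frac{\Ga+r\Xi}{1+r}\ \text{ for some }\Xi\in\Ch(F\to E)\iff\Ga\le(1+r)\Psi.
\end{equation}
For $r>0$ this is seen by solving for $\Xi$. For $r=0$ it holds because a positive map that vanishes at the unit is zero.

\subsection{Gain functional and measurement space}

A \emph{$\mathrm{w}*$-family} is a non-empty finite family $\E=(\varphi_y)_{y\in Y}$ in $E_*$. We call it \emph{positive} if all $\varphi_y\ge0$, and an \emph{ensemble} if in addition $\sum_y\pair{\varphi_y,u_E}=1$. Its \emph{gain} under a measurement $\Ga\in\Ch(F\to E)$ is
\[
\Pg(\E;\Ga):=\sup_{\oM\in\evm(Y;F)}\sum_{y\in Y}\pair{\varphi_y,\Ga(\oM(y))}.
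\]
The gain is positively homogeneous in $\E$ and lies between $\max_y\pair{\varphi_y,u_E}$ and $\sum_y\|\varphi_y\|$. It is monotone in $\pp$, because channels map EVMs to EVMs. Hence, for positive $\E$ and $c\ge0$,
\begin{equation}\label{eq:easy}
\Ga\le c\Psi\ \text{ and }\ \Psi\pp\La\quad\Longrightarrow\quad\Pg(\E;\Ga)\le c\,\Pg(\E;\La).
\end{equation}

The \emph{measurement space} $\ME$ consists of the classes $[\La]$ of $\mathrm{w}*$-measurements under mutual post-processing. For $\fL\subset\ME$ we abbreviate $[\La]\in\fL$ to $\La\in\fL$.\footnote{Corollary~\ref{cor:compact} shows that $\ME$ can be taken to be a set. Nothing before it depends on this, and until then $\fL$ may be read as a class of $\mathrm{w}*$-measurements.} The \emph{weak topology} on $\ME$ is generated by the functions $\Pg(\E;\cdot)$. A finite convex combination $\sum_ip_i[\La_i]$ is the class of the measurement $(b_i)_i\mapsto\sum_ip_i\La_i(b_i)$ on the direct sum of the outcome spaces.

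An EVM on a direct sum is a free choice of one EVM on each summand, so the gains are affine on $\ME$. Therefore the closure $\cconv(\fL)$ of the convex hull of $\fL$ is described as follows, by the definition of the topology: $\La\in\cconv(\fL)$ if and only if
\begin{equation}\label{eq:hull}
v(\La)\in\cconv(v(\fL))\subset\R^n\quad\text{for every map }v=(\Pg(\E_1;\cdot),\dots,\Pg(\E_n;\cdot)),
\end{equation}
where $n\ge1$ and $\E_1,\dots,\E_n$ are $\mathrm{w}*$-families.

\subsection{Means}

A \emph{mean} on a set $I\ne\varnothing$ is a positive linear functional $m$ on $\ell^\infty(I)$ with $m(1)=1$. We write $m(h)=\int h(i)\,dm(i)$. A bounded family $(e_i)_{i\in I}$ in $E=(E_*)^*$ has an average in $E$, defined by
\[
\Bigl\langle\varphi,\int e_i\,dm(i)\Bigr\rangle:=\int\pair{\varphi,e_i}\,dm(i)\qquad(\varphi\in E_*).
\]
By (F1), the pointwise average $\int\Psi^i\,dm(i)$ of channels $\Psi^i\in\Ch(F\to E)$ is again a channel.

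\section{Domination by mixtures of measurements}\label{sec:dom}

Both robustness formulas are cases of the next statement.

\begin{thm}[Domination theorem]\label{thm:dom}
Let $\varnothing\ne\fL\subset\ME$, let $\Ga_x\in\Ch(F_x\to E)$ be measurements indexed by a set $X\ne\varnothing$, and let $c\in[1,\infty)$. Then {\rm(i)} and {\rm(ii)} are equivalent.
\begin{enumerate}[(i)]
\item There are $\La\in\cconv(\fL)$ and $\Psi_x\in\Ch(F_x\to E)$ such that $\Psi_x\pp\La$ and $\Ga_x\le c\Psi_x$ for all $x\in X$.
\item For every non-empty finite $A\subset X$ and all positive $\mathrm{w}*$-families $\E_x$ $(x\in A)$,
\[
\sum_{x\in A}\Pg(\E_x;\Ga_x)\le c\,\sup_{\La\in\fL}\sum_{x\in A}\Pg(\E_x;\La).
\]
\end{enumerate}
\end{thm}

Three lemmas prepare the proof. The first produces a mean.

\begin{lemm}[cf.\ \cite{HS}]\label{lem:mean}
Let $I\neq\varnothing$, and let $H\subset\ell^\infty(I)$ be a convex cone containing $0$ such that $\sup h\ge0$ for every $h\in H$. Then some mean $m$ on $I$ satisfies $m(h)\ge0$ for every $h\in H$.
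\end{lemm}
\begin{proof}
The open convex set $N=\{g\in\ell^\infty(I)\mid\sup g<0\}$ does not meet $H$. So there are a bounded linear functional $m$ and $\alpha\in\R$ with $m(g)<\alpha\le m(h)$ for $g\in N$ and $h\in H$. Since $0\in\ovl N\cap H$, we have $\alpha=0$. Then $m\le0$ on $\ovl N=\{g\mid g\le0\}$ and $m(-1)<0$. Divide $m$ by $m(1)$.
\end{proof}

The second lemma converts linear payoffs into discrimination tasks. By a \emph{test} on a classical space $F$ we mean a function on $\Ch(F\to E)$ of the form
\[
t(\Psi)=\sum_{j=1}^n\pair{\varphi_j,\Psi(a_j)}\qquad(\varphi_j\in E_{*+},\ a_j\in F_+).
\]
Tests are bounded and form a convex cone.

\begin{lemm}\label{lem:test}
For every test $t$ on $F$ and every $\varepsilon>0$ there is a positive $\mathrm{w}*$-family $\E$ such that, for all $\Ga\in\Ch(F\to E)$ and all measurements $\La$,
\[
t(\Ga)\le\Pg(\E;\Ga)+\varepsilon,\qquad\Pg(\E;\La)\le\sup_{\Psi\pp\La}t(\Psi).
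\]
Here $\Psi$ ranges over $\Ch(F\to E)$.
\end{lemm}
\begin{proof}
Let $F=C(K)$, and take $\delta>0$ with $\delta\sum_j\|\varphi_j\|\le\varepsilon$. Choose a finite $Y\subset K$ such that the open sets
\[
U_y=\{k\in K\mid |a_j(k)-a_j(y)|<\delta\text{ for all }j\}\qquad(y\in Y)
\]
cover $K$. Put $\psi_y=\sum_ja_j(y)\varphi_j\ge0$ and $\E=(\psi_y)_{y\in Y}$.

Let $\La\in\Ch(G\to E)$ be a measurement. Each $\oN\in\evm(Y;G)$ defines a channel $\Theta_{\oN}(a)=\sum_ya(y)\oN(y)$ from $F$ to $G$, and
\begin{equation}\label{eq:id}
\sum_{y\in Y}\pair{\psi_y,\La(\oN(y))}=t(\La\circ\Theta_{\oN}).
\end{equation}
This gives the second inequality. For the first, let $\oM\in\evm(Y;F)$ be a partition of unity subordinate to $(U_y)_{y\in Y}$. Then $\|a_j-\Theta_{\oM}(a_j)\|\le\delta$ for all $j$. By \eqref{eq:id} with $\La=\Ga$,
\[
t(\Ga)\le t(\Ga\circ\Theta_{\oM})+\varepsilon\le\Pg(\E;\Ga)+\varepsilon.\qedhere
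\]
\end{proof}

The third lemma mixes measurements according to a mean.

\begin{lemm}\label{lem:mix}
Let $\La_i\in\Ch(G_i\to E)$ $(i\in I)$ be $\mathrm{w}*$-measurements and let $m$ be a mean on $I$. There is a $\mathrm{w}*$-measurement $\La$ with these properties.
\begin{enumerate}[1.]
\item For any classical $F$ and any $\Psi^i\in\Ch(F\to E)$ with $\Psi^i\pp\La_i$, we have $\int\Psi^i\,dm(i)\pp\La$.
\item $\Pg(\E;\La)=\int\Pg(\E;\La_i)\,dm(i)$ for every $\mathrm{w}*$-family $\E$.
\item If all $\La_i$ belong to $\fL$, then $\La\in\cconv(\fL)$.
\end{enumerate}
\end{lemm}
\begin{proof}
On $G=\bigoplus_iG_i$ define the channel $\Phi((b_i)_i)=\int\La_i(b_i)\,dm(i)$, and put $\La=\ovl\Phi$. This is a $\mathrm{w}*$-measurement by (F2).

1. Write $\Psi^i=\La_i\circ\Theta_i$. Then $\Theta(a)=(\Theta_i(a))_i$ is a channel into $G\subset G^{**}$, and $\La\circ\Theta=\int\Psi^i\,dm(i)$.

2. Let $\E=(\varphi_y)_{y\in Y}$. An EVM $\oM\in\evm(Y;G)$ is a free choice of $\oM_i\in\evm(Y;G_i)$ for each $i$, and
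\[
\sum_y\pair{\varphi_y,\Phi(\oM(y))}=\int\sum_y\pair{\varphi_y,\La_i(\oM_i(y))}\,dm(i).
\]
The integrand is at most $\Pg(\E;\La_i)$, and it can be brought within any $\varepsilon>0$ of this bound for all $i$ at once. Hence $\Pg(\E;\Phi)=\int\Pg(\E;\La_i)\,dm(i)$.

To pass from $\Phi$ to $\La$, let $\mu\in G^*$ be the least upper bound of the functionals $\varphi_y\circ\Phi$. For $\oN\in\evm(Y;G^{**})$, (F3) gives
\[
\sum_y\pair{\varphi_y,\La(\oN(y))}=\sum_y\pair{\varphi_y\circ\Phi,\oN(y)}\le\sum_y\pair{\mu,\oN(y)}=\pair{\mu,u_G}=\Pg(\E;\Phi).
\]
So $\Pg(\E;\La)\le\Pg(\E;\Phi)$, and equality holds because $\Phi\pp\La$.

3. For $v$ as in \eqref{eq:hull}, property~2 says that $v(\La)=\int v(\La_i)\,dm(i)$. This point lies in every closed half-space of $\R^n$ that contains $v(\fL)$, hence in $\cconv(v(\fL))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
(i)$\Rightarrow$(ii). By \eqref{eq:easy}, the left side of (ii) is at most $c\sum_{x\in A}\Pg(\E_x;\La)$ for the $\La$ in (i). By \eqref{eq:hull}, this is at most the right side of (ii).

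(ii)$\Rightarrow$(i). Let $I$ be the set of families $i=(\Psi^i_x)_{x\in X}\in\prod_x\Ch(F_x\to E)$ for which some $\La_i\in\fL$ satisfies $\Psi^i_x\pp\La_i$ for all $x$. Fix such a $\La_i$ for each $i$. The set $I$ is non-empty, since it contains the families of trivial measurements. Let $H\subset\ell^\infty(I)$ be the convex cone of all functions
\[
h(i)=\sum_{x\in A}\bigl(c\,t_x(\Psi^i_x)-t_x(\Ga_x)\bigr),
\]
where $A\subset X$ is non-empty and finite and $t_x$ is a test on $F_x$.

Given such an $h$ and $\varepsilon>0$, choose $\E_x$ for $t_x$ by Lemma~\ref{lem:test}. That lemma and (ii) give
\begin{align*}
\sum_{x\in A}t_x(\Ga_x)-|A|\varepsilon
&\le\sum_{x\in A}\Pg(\E_x;\Ga_x)
\le c\sup_{\La\in\fL}\sum_{x\in A}\Pg(\E_x;\La)\\
&\le c\sup_{\La\in\fL}\sum_{x\in A}\ \sup_{\Psi_x\pp\La}t_x(\Psi_x)
=c\sup_{i\in I}\sum_{x\in A}t_x(\Psi^i_x).
\end{align*}
The last equality holds because, for fixed $\La$, the $\Psi_x$ with $x\in A$ can be chosen independently and completed by trivial measurements outside $A$. Letting $\varepsilon\to0$, we get $\sup h\ge0$.

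Take a mean $m$ as in Lemma~\ref{lem:mean}, and put
\begin{equation}\label{eq:opt}
\Psi_x:=\int\Psi^i_x\,dm(i)\qquad(x\in X).
\end{equation}
For $A=\{x\}$ and $t_x(\Psi)=\pair{\varphi,\Psi(a)}$, the inequality $m(h)\ge0$ reads
\[
\pair{\varphi,c\Psi_x(a)-\Ga_x(a)}\ge0\qquad(\varphi\in E_{*+},\ a\in(F_x)_+).
\]
Thus $\Ga_x\le c\Psi_x$ by (F1). By Lemma~\ref{lem:mix}, all the $\Psi_x$ are post-processings of one $\La\in\cconv(\fL)$.
\end{proof}

\section{Simulability and robustness of unsimulability}\label{sec:sim}

\begin{defi}[\cite{K}]
Let $\varnothing\ne\fL\subset\ME$. A measurement $\Psi$ is \emph{simulable} by $\fL$ if $\ovl\Psi\pp\La$ for some $\La\in\cconv(\fL)$. For a measurement $\Ga\in\Ch(F\to E)$, the \emph{robustness of unsimulability} is
\[
\Runs(\Ga;\fL):=\inf\Bigl\{r\ge0\Bigm|\frac{\Ga+r\Xi}{1+r}\text{ is simulable by $\fL$ for some }\Xi\in\Ch(F\to E)\Bigr\},
\]
with $\inf\varnothing=\infty$. We also put $\Pg(\E;\fL):=\sup_{\La\in\fL}\Pg(\E;\La)$.
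\end{defi}

\begin{thm}[\cite{K}, Theorem~11]\label{thm:RoU}
Formula \eqref{eq:RoU} holds in $[1,\infty]$ for every measurement $\Ga$ and every non-empty $\fL\subset\ME$. When the robustness is finite, its defining infimum is attained.
\end{thm}
\begin{proof}
Let $s$ be the right side of \eqref{eq:RoU}. Its denominators are positive, and a one-label ensemble shows that $s\ge1$. By \eqref{eq:ext} and \eqref{eq:noise}, a number $r\ge0$ is feasible in the definition of $\Runs(\Ga;\fL)$ exactly when condition (i) of Theorem~\ref{thm:dom} holds for the single measurement $\Ga$ with $c=1+r$. Condition (ii) says that $\Pg(\E;\Ga)\le(1+r)\Pg(\E;\fL)$ for all positive $\E$. Every non-zero positive family is a positive multiple of an ensemble, so this means $s\le1+r$. The feasible set is therefore $[s-1,\infty)$ if $s<\infty$, and is empty otherwise.
\end{proof}

\section{Incompatibility and robustness of incompatibility}\label{sec:inc}

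\begin{defi}[\cite{K}]
A family of measurements is \emph{compatible} if its members are post-processings of one measurement. For measurements $\Ga_x\in\Ch(F_x\to E)$ indexed by a set $X\ne\varnothing$, the \emph{robustness of incompatibility} $\Rinc((\Ga_x)_{x\in X})$ is the infimum of those $r\ge0$ for which
\[
\Bigl(\frac{\Ga_x+r\Xi_x}{1+r}\Bigr)_{x\in X}\text{ is compatible for some }\Xi_x\in\Ch(F_x\to E).
\]
A \emph{partitioned ensemble} is a finite family $\vE=(\E_z)_{z\in Z}$ of positive $\mathrm{w}*$-families $\E_z=(\varphi_{z,y})_{y\in Y_z}$ with $\sum_{z,y}\pair{\varphi_{z,y},u_E}=1$. For such a family put
\[
\Pg(\vE;(\Ga_x)_{x\in X}):=\sum_{z\in Z}\sup_{x\in X}\Pg(\E_z;\Ga_x),\qquad
\Pgc(\vE):=\sup_{\La\in\ME}\sum_{z\in Z}\Pg(\E_z;\La).
\]
\end{defi}

\begin{thm}[\cite{K}, Theorem~15]\label{thm:RoI}
Formula \eqref{eq:RoI} holds in $[1,\infty]$ for every non-empty family of measurements, finite or infinite. When the robustness is finite, its defining infimum is attained.
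\end{thm}
\begin{proof}
Let $s$ be the right side of \eqref{eq:RoI}. As before, the denominators are positive and $s\ge1$. In the definition of compatibility, the common measurement may be replaced by its weakly$*$ continuous extension. So, by \eqref{eq:noise}, $r\ge0$ is feasible exactly when condition (i) of Theorem~\ref{thm:dom} holds with $\fL=\ME$ and $c=1+r$. It suffices to show that this is equivalent to $s\le c$.

If (i) holds, \eqref{eq:easy} gives $\sup_x\Pg(\E_z;\Ga_x)\le c\,\Pg(\E_z;\La)$ for each component $\E_z$ of a partitioned ensemble. Summing over $z$ yields $s\le c$.

Conversely, let $s\le c$ and let $(\E_x)_{x\in A}$ be as in (ii). If all these families vanish, the inequality in (ii) is trivial. Otherwise we rescale them by a common factor to form a partitioned ensemble $\vE$, and then
\[
\sum_{x\in A}\Pg(\E_x;\Ga_x)\le\Pg(\vE;(\Ga_x)_{x\in X})\le c\,\Pgc(\vE).
\]
This is (ii), and (i) follows.
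\end{proof}

\section{Compact convex structure of measurements}\label{sec:ccs}

Two structural theorems on which the original proof rests can now be obtained from the same construction.

\begin{coro}[BSS theorem; cf.\ \cite{K}, Theorem~1]\label{cor:bss}
Let $\Ga\in\Ch(F\to E)$ be a measurement and $\La\in\Ch(G\to E)$ a $\mathrm{w}*$-measurement. Then $\Ga\pp\La$ if and only if $\Pg(\E;\Ga)\le\Pg(\E;\La)$ for all ensembles $\E$.
\end{coro}
\begin{proof}
Necessity is the monotonicity of the gain. For sufficiency, apply the construction \eqref{eq:opt} to the single measurement $\Ga$, with $\fL=\{[\La]\}$ and $c=1$. It gives channels $\Theta_i\in\Ch(F\to G)$ and a mean $m$ with $\Ga\le\int\La\circ\Theta_i\,dm(i)$. Equality holds by \eqref{eq:noise} with $r=0$. Since $G$ has a predual $G_*$, we can form the channel $\Theta=\int\Theta_i\,dm(i)$. Since $\varphi\circ\La\in G_*$ for all $\varphi\in E_*$, the map $\La$ commutes with averages. Hence $\Ga=\La\circ\Theta$.
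\end{proof}

\begin{coro}[cf.\ \cite{K}, Theorems~3 and~5]\label{cor:compact}
Let $W=\bigcup_{n\ge1}E_*^n$. The map $[\La]\mapsto(\Pg(\E;\La))_{\E\in W}$ is an affine homeomorphism of $\ME$ onto a compact convex subset of the locally convex Hausdorff space $\R^W$.
\end{coro}
\begin{proof}
The map is affine, and it is injective by Corollary~\ref{cor:bss}. In particular, $\ME$ can be identified with a set. By the definition of the weak topology, the map is a homeomorphism onto its image. Let $\mathcal U$ be an ultrafilter on $I=\ME$, and choose a representative $\La_i$ of each $i\in I$. The limit along $\mathcal U$ is a mean. So Lemma~\ref{lem:mix} gives a $\mathrm{w}*$-measurement $\La$ with $\Pg(\E;\La)=\lim_{\mathcal U}\Pg(\E;\La_i)$ for all $\E$. Thus every ultrafilter converges, and $\ME$ is compact.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Both robustness formulas come from choosing a mean on the free strategies and averaging with respect to it. We end with three comments on the argument.
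\begin{enumerate}[1.]
\item Since the infima are attained, the robustness vanishes exactly for simulable measurements and for compatible families, respectively. The case $r=0$ of Theorems~\ref{thm:RoU} and~\ref{thm:RoI} therefore gives the characterizations of simulability and compatibility by state discrimination (\cite{K}, Theorems~9 and~14).
\item Section~\ref{sec:sim} uses Theorem~\ref{thm:dom} with $|X|=1$, and Section~\ref{sec:inc} uses it with $\fL=\ME$. With both left arbitrary, the theorem treats joint measurability when the common measurement must itself be simulable by a prescribed set.
\item Finite additivity does not enlarge the class of free measurements. By Lemma~\ref{lem:mix}, a mixture with respect to a mean is represented by an ordinary $\mathrm{w}*$-measurement in the closed convex hull used in \cite{K}.
\end{enumerate}

\end{document}
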